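\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathcal{S}(\R^n)}
\newcommand{\SSn}{\mathcal{S}'(\R^n)}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\As}{A^{s(\cdot)}_{\p,\q}}
\newcommand{\Bs}{B^{s(\cdot)}_{\p,\q}}
\newcommand{\Fs}{F^{s(\cdot)}_{\p,\q}}
\newcommand{\Aw}{A^{\boldsymbol{w}}_{\p,\q}}
\newcommand{\Plog}{\mathcal{P}^{\log}}
\newcommand{\Pll}{\mathcal{P}^{\log\log}}
\newcommand{\W}{\mathcal{W}^{\alpha}_{\alpha_1,\alpha_2}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}

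\title{Spaces of variable smoothness and integrability:\\ The exact range of the characterization by ball means of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the spaces $\Bs(\R^n)$ and $\Fs(\R^n)$ are characterized by $L_u$-ball means of differences of order $M$, where $1\le u\le\infty$. This happens if and only if
\[
\sup_x s(x)<M\qquad\text{and}\qquad\inf_x\Big[s(x)-n\Big(\frac1{\mu(x)}-\frac1u\Big)_+\Big]>0,
\]
with $\mu=p$ for the Besov spaces and $\mu=\min(p,q)$ for the Triebel-Lizorkin spaces. For $u=1$ this replaces a sufficient condition of Kempka and Vyb\'\i ral, which involves the infima of the exponents and their log-H\"older constants.

We also assume less about $q$. It may be unbounded or infinite in both scales, it need not have a limit at infinity, and a $\log\log$ modulus of continuity suffices. The sufficiency part extends to 2-microlocal spaces.
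\end{abstract}

\section{Introduction}

The description of Besov and Triebel-Lizorkin spaces by differences is classical when the exponents are constant. For $L_u$-means of differences of order $M$, with $u\ge1$, it holds if
\begin{equation}\label{eq:classical}
n(1/\mu-1/u)_+<s<M,
\end{equation}
where $\mu=p$ in the $B$-case and $\mu=\min(p,q)$ in the $F$-case. See Triebel \cite{T1,T2}, Seeger \cite{Se}, Hedberg and Netrusov \cite{HN} and, for a recent account, Hovemann and Weimar \cite{HW}. The necessity of such restrictions was studied, among others, by Christ and Seeger \cite{CS} for $u=\infty$ and by Hovemann \cite{Ho1,Ho2}.

Triebel-Lizorkin spaces in which all three indices are functions are due to Diening, H\"ast\"o and Roudenko \cite{DHR}, and their Besov counterparts to Almeida and H\"ast\"o \cite{AH}. The 2-microlocal versions were developed in \cite{K,KV,AC}. Kempka and Vyb\'\i ral \cite[Theorem 15]{KV} characterized these spaces by ball means of differences with $u=1$. They assume that $1/p$ and $1/q$ are globally log-H\"older continuous, that $s$ is locally log-H\"older continuous with $s^+<M$, and that
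\begin{align}
s^-&>n\Big(\frac1{\min(p^-,q^-)}-1\Big)_+\Big[1+\frac{c_{\log}(s)}n\min(p^-,q^-)\Big],\quad p^+,q^+<\infty&&\text{($F$-case)},\label{eq:KVF}\\
s^-&>n\Big(\frac1{p^-}-1\Big)_+\Big[1+\frac{c_{\log}(1/q)}n+\frac{c_{\log}(s)}n\,p^-\Big]&&\text{($B$-case)}.\label{eq:KVB}
\end{align}
Drihem \cite{Dr} later obtained a characterization of this kind for variable Besov-type spaces.

Conditions \eqref{eq:KVF} and \eqref{eq:KVB} compare the worst smoothness with the worst integrability, even if these occur far from each other. They also become more restrictive when the exponents oscillate. The aim of this paper is to show that the correct condition is \eqref{eq:classical}, imposed at every point with a uniform margin. We prove that it is both sufficient and necessary, so no limiting case remains. To our knowledge, neither implication was known in this form for variable exponents. We also remove the restriction $q^+<\infty$ from the convolution inequality of \cite{DHR}, and hence from the definition of the $F$-spaces. That this might be possible was suggested in \cite[Section 2.1]{KV}.

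Section \ref{sec:not} fixes the notation. Section \ref{sec:conv} contains the convolution inequality and its consequences for Peetre maximal functions. The main result is Theorem \ref{thm:main} in Section \ref{sec:diff}, and its 2-microlocal version is given in Section \ref{sec:2ml}.

\section{Notation}\label{sec:not}

We write $g^-$ and $g^+$ for the essential infimum and supremum of a function $g$. An \emph{exponent} is a measurable $p:\R^n\to(0,\infty]$ with $p^->0$. Let $\phi_p(t)=t^p$ for $p<\infty$, and let $\phi_\infty(t)$ be $0$ for $t\le1$ and $\infty$ for $t>1$. The quasi-norm of $L_\p$ is
\[
\|g\|_p=\inf\Big\{\lambda>0:\int_{\R^n}\phi_{p(x)}(|g(x)|/\lambda)\,dx\le1\Big\}.
\]
For two exponents $p,q$ put $\Lambda(g)=\inf\{\lambda>0:\|\lambda^{-1/\q}g\|_p\le1\}$, where $1/\infty=0$, and
\begin{align*}
\|g_k|\ell_\q(L_\p)\|&=\inf\Big\{t>0:\sum_k\Lambda(g_k/t)\le1\Big\},\\
\|g_k|L_\p(\ell_\q)\|&=\big\|\,\|g_k(\cdot)|\ell_\q\|\,\big\|_p.
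\end{align*}
The symbol $X=X_{p,q}$ stands for the first space in the $B$-case and for the second in the $F$-case. Sequences indexed by a subset of $\Z$ are extended by zero. We use the following basic properties; see \cite[Section 3]{AH} or \cite[Section 2.2]{AC} for $\ell_\q(L_\p)$.

\begin{itemize}
\item[(X1)] $\|\cdot|X\|$ is a monotone quasi-norm, invariant under shifts of the index. It satisfies $\||g_k|^r|X_{p/r,q/r}\|=\|g_k|X_{p,q}\|^r$. If all $g_k$ vanish outside a set $U$, only the values of $p$ and $q$ on $U$ matter.
\item[(X2)] A sequence with a single non-zero entry $g$ has quasi-norm $\|g\|_p$. For constant $q$, $\|g_k|\ell_q(L_\p)\|$ is the $\ell_q$ quasi-norm of $(\|g_k\|_p)_k$.
\item[(X3)] There is $\rho>0$ with $\|\sum_lg^{(l)}|X\|^\rho\lesssim\sum_l\|g^{(l)}|X\|^\rho$ for any countable family of non-negative sequences $g^{(l)}$.
\item[(X4)] If $\|\lambda_k^{-1/\q}g_k\|_p\le1$ and $\sum_k\lambda_k\le2$, then $\|g_k|\ell_\q(L_\p)\|\le2^{1/q^-}$.
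\end{itemize}
For finite sums (X3) is the Aoki-Rolewicz theorem. It extends to series because, by monotone convergence, $\|\cdot\|_p$, $\Lambda$ and hence $\|\cdot|X\|$ commute with increasing limits. Property (X4) follows from $(\lambda_k/2)^{-1/q(x)}\le2^{1/q^-}\lambda_k^{-1/q(x)}$. From (X1)--(X3) we get, for $\delta>0$,
\begin{equation}\label{eq:sum}
\Big\|\Big(\sum_j2^{-|j-k|\delta}|g_j|\Big)_k\Big|X\Big\|\lesssim\|g_k|X\|,\qquad
\sup_k\|g_k\|_p\le\|g_k|X\|\lesssim\Big(\sum_k\|g_k\|_p^\rho\Big)^{1/\rho}.
\end{equation}

\subsection{Spaces $\Bs(\R^n)$ and $\Fs(\R^n)$}

\begin{dfn}
(i) A real function $g$ belongs to $C^{\log}_{loc}$ if $|g(x)-g(y)|\le c_{\log}(g)/\log(e+1/|x-y|)$ for all $x\ne y$.

(ii) An exponent $p$ belongs to $\Plog$ if $1/p\in C^{\log}_{loc}$ and $|1/p(x)-1/p_\infty|\le c/\log(e+|x|)$ for some $p_\infty\in(0,\infty]$ and all $x$.

(iii) An exponent $q$ belongs to $\Pll$ if
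\[
\Big|\frac1{q(x)}-\frac1{q(y)}\Big|\le\frac c{\log\big(e+\log(e+1/|x-y|)\big)}\qquad\text{for all }x\ne y.
\]
\end{dfn}

The functions $g$, $1/p$ and $1/q$ in this definition are bounded and uniformly continuous, and $\Plog\subset\Pll$. Our standing assumption is
\begin{equation}\label{eq:H}
p\in\Plog,\qquad q\in\Pll,\qquad\text{and }p^+<\infty\text{ in the $F$-case}.
\end{equation}
Let $\cM$ be the Hardy-Littlewood maximal operator and $\cM_rg=(\cM|g|^r)^{1/r}$. By \cite[Theorem 4.3.8]{DHHR},
\begin{equation}\label{eq:max}
\|\cM_rg\|_p\lesssim\|g\|_p\qquad\text{if }p\in\Plog\text{ and }0<r<p^-.
\end{equation}

Fix $\varphi_0\in\Sn$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\varphi=\varphi_0-\varphi_0(2\,\cdot)$ and $\varphi_j=\varphi(2^{-j}\cdot)$ for $j\ge1$. For $f\in\SSn$ let $f_j=(\varphi_j\hat f)^\vee$. The letter $A$ stands for $B$ or $F$.

\begin{dfn}
Assume \eqref{eq:H} and let $s\in C^{\log}_{loc}$. The space $\As=\As(\R^n)$ consists of all $f\in\SSn$ for which $\|f|\As\|=\|(2^{js(\cdot)}f_j)_{j\ge0}|X\|$ is finite.
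\end{dfn}

\subsection{2-microlocal spaces}

\begin{dfn}
Let $\alpha\ge0$ and $\alpha_1\le\alpha_2$. A sequence $\boldsymbol w=(w_j)_{j\ge0}$ of positive measurable functions belongs to $\W$ if
\[
w_j(x)\le Cw_j(y)(1+2^j|x-y|)^\alpha\quad\text{and}\quad2^{\alpha_1}w_j(x)\le w_{j+1}(x)\le2^{\alpha_2}w_j(x)
\]
for all $j,x,y$. Under \eqref{eq:H}, the space $\Aw$ consists of all $f\in\SSn$ for which $\|f|\Aw\|=\|(w_jf_j)_{j\ge0}|X\|$ is finite.
\end{dfn}

For $s\in C^{\log}_{loc}$ the weights $w_j=2^{js(\cdot)}$ belong to such a class \cite[Remark 2]{KV}. Corollary \ref{cor:peetre} below shows that the spaces do not depend on $\varphi_0$.

\section{Convolution inequality and Peetre maximal functions}\label{sec:conv}

Let $\eta_{k,m}(x)=2^{kn}(1+2^k|x|)^{-m}$. For $m>n$ we have $\eta_{k,m}*|g|\lesssim\cM g$ uniformly in $k$.

\begin{thm}\label{thm:conv}
Assume \eqref{eq:H} and $p^->1$. In the $F$-case assume also $q^-\ge1$. Then for every $m>n$
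\[
\|(\eta_{k,m}*g_k)_{k\ge0}|X\|\lesssim\|(g_k)_{k\ge0}|X\|.
\]
\end{thm}

\begin{rem}
The $F$-case with $q\in\Plog$ and $1<q^-\le q^+<\infty$ is \cite[Theorem 3.2]{DHR}. The $B$-case with $q\in\Plog$ and $m>n+c_{\log}(1/q)$ is \cite[Lemma 4.7]{AH} in the form of \cite[Lemma 10]{KV}, where $p^-=1$ is also allowed. The device of adding a summable sequence in the proof below comes from \cite{AH}.
\end{rem}

From now on
\[
\mu(x)=p(x)\quad\text{in the $B$-case},\qquad\mu(x)=\min(p(x),q(x))\quad\text{in the $F$-case}.
\]
Given $\boldsymbol w\in\W$, we fix $a>\alpha+n/\mu^-$. The Peetre maximal functions of a sequence $(h_j)_{j\ge0}$ are $h_j^*(x)=\sup_y|h_j(y)|(1+2^j|x-y|)^{-a}$.

\begin{cor}\label{cor:peetre}
Assume \eqref{eq:H} and let $\boldsymbol w\in\W$ and $c\ge1$. If $h_j\in\SSn$ and $\supp\hat h_j\subset\{|\xi|\le c2^j\}$ for $j\ge0$, then
\[
\|w_jh_j^*|X\|\lesssim\|w_jh_j|X\|.
\]
If in addition $\supp\hat h_j\subset\{|\xi|\ge2^j/c\}$ for $j\ge1$ and $f=\sum_jh_j$ in $\SSn$, then $\|f|\Aw\|\lesssim\|w_jh_j|X\|$.
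\end{cor}

\subsection{Proof of Theorem \ref{thm:conv}}

\emph{Step 1.} Fix $\varepsilon>0$ with $m'=m-\varepsilon>n$. We claim that
\begin{equation}\label{eq:b}
b^{1/q(y)}\eta_{k,m}(x-y)\lesssim b^{1/q(x)}\eta_{k,m'}(x-y)\qquad\text{if }(k+2)^{-2}\le b\le2.
\end{equation}
Indeed, $b^{1/q(y)-1/q(x)}\le(k+2)^{2|1/q(x)-1/q(y)|}$. If $|x-y|\le2^{-k/2}$, this is bounded because $q\in\Pll$. Otherwise it is at most $(k+2)^{2/q^-}\lesssim2^{k\varepsilon/2}\le(2^k|x-y|)^\varepsilon$.

In the remaining steps we may assume $g_k\ge0$ and $\|g_k|X\|<1$.

\emph{Step 2. The $B$-case.} Put $\lambda_k=\Lambda(g_k)+(k+2)^{-2}$. Then $\sum_k\lambda_k\le2$ and $\|\lambda_k^{-1/\q}g_k\|_p\le1$. By \eqref{eq:b},
\[
\lambda_k^{-1/q(x)}(\eta_{k,m}*g_k)(x)\lesssim\cM\big(\lambda_k^{-1/\q}g_k\big)(x).
\]
Now \eqref{eq:max} and (X4) give the assertion.

\emph{Step 3. The $F$-case.} Let $G(y)=\|g_k(y)|\ell_{q(y)}\|$, so that $\|G\|_p<1$. Define
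\[
b_k(y)=(g_k(y)/G(y))^{q(y)}+(k+2)^{-2},
\]
where the first summand is omitted if $q(y)=\infty$ or $G(y)\in\{0,\infty\}$. Then $\sum_kb_k\le2$ and $g_k\le Gb_k^{1/q}$ almost everywhere. Fix $x$ and put $\theta=1/q(x)\in[0,1]$. By \eqref{eq:b} and H\"older's inequality,
\[
(\eta_{k,m}*g_k)(x)\lesssim\int\eta_{k,m'}(x-y)G(y)b_k(y)^\theta dy\lesssim\cM G(x)^{1-\theta}\big(\eta_{k,m'}*(Gb_k)\big)(x)^\theta.
\]
With $H=\sum_k\eta_{k,m'}*(Gb_k)$ it follows that
\[
\|(\eta_{k,m}*g_k)(x)|\ell_{q(x)}\|\lesssim\cM G(x)^{1-\theta}H(x)^\theta\le\cM G(x)+H(x).
\]
We have $\|\cM G\|_p\lesssim1$ by \eqref{eq:max}. The function $H$ is handled by the usual duality argument. The conjugate exponent satisfies $p'\in\Plog$ and $(p')^->1$. Hence, for $h\ge0$ with $\|h\|_{p'}\le1$,
\[
\int Hh=\sum_k\int Gb_k\,(\eta_{k,m'}*h)\lesssim\int G\,\cM h\lesssim\|G\|_p\|\cM h\|_{p'}\lesssim1.
\]
The supremum of the left side over these $h$ is equivalent to $\|H\|_p$ \cite[Corollary 3.2.14]{DHHR}. \qed

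\subsection{Proof of Corollary \ref{cor:peetre}}

Choose $r<\mu^-$ with $(a-\alpha)r>n$. The support condition implies $|h_j|^r\lesssim\eta_{j,ar}*|h_j|^r$ \cite[Lemma 20]{KV}. Since $1+2^j|x-z|\le(1+2^j|x-y|)(1+2^j|y-z|)$, the same bound holds for $(h_j^*)^r$. Therefore
\[
(w_jh_j^*)^r\lesssim\eta_{j,(a-\alpha)r}*|w_jh_j|^r,
\]
and Theorem \ref{thm:conv} in $X_{p/r,q/r}$ proves the first claim. Under the additional assumptions, $\varphi_k\hat h_j=0$ unless $|j-k|\le c'$, and for these indices $|(\varphi_k\hat h_j)^\vee|\lesssim h_j^*$. Thus $w_k|f_k|\lesssim\sum_{|j-k|\le c'}w_jh_j^*$, and the second claim follows from the first. \qed

\section{Ball means of differences}\label{sec:diff}

After stating the main theorem, we treat radii $t\le1$ for general weights in Section \ref{sec:prel}. Large radii and the necessity of the conditions are dealt with in Section \ref{sec:proof}. Three elementary lemmas used along the way are proved in Section \ref{sec:lemmas}.

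\subsection{Notation}

Let $M\in\N$ and $1\le u\le\infty$. For a measurable function $f$ put
\[
\Delta_h^Mf(x)=\sum_{\nu=0}^M(-1)^{M-\nu}\binom M\nu f(x+\nu h),\qquad
d^M_{t,u}f(x)=\Big(t^{-n}\int_{|h|<t}|\Delta_h^Mf(x)|^u\,dh\Big)^{1/u},
\]
with the essential supremum if $u=\infty$. We abbreviate $D_kf=d^M_{2^{-k},u}f$. With the notation $\av_{t,r}g(x)=t^{-n/r}\|g\|_{L_r(B(x,t))}$ for $0<r\le\infty$, we have
\begin{equation}\label{eq:triv}
d^M_{t,1}f\lesssim d^M_{t,u}f\lesssim|f|+\av_{Mt,u}f.
\end{equation}
For $u=1$ the following quasi-norms are those of \cite{KV}:
\begin{align*}
\|f|\As\|^{**}&=\|f\|_p+\|(2^{ks(\cdot)}D_kf)_{k\in\Z}|X\|,\\
\|f|\As\|_1^{**}&=\|f\|_p+\|(2^{ks(\cdot)}D_kf)_{k\ge0}|X\|,\\
\|f|\Fs\|^{*}&=\|f\|_p+\Big\|\Big(\int_0^\infty\big(t^{-s(\cdot)}d^M_{t,u}f\big)^\q\,\frac{dt}t\Big)^{1/\q}\Big\|_p,
\end{align*}
with a supremum over $t$ where $q(x)=\infty$. For $\boldsymbol w\in\W$ we set
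\[
\|f|\Aw\|_1^{**}=\|w_0f\|_p+\|(w_kD_kf)_{k\ge0}|X\|.
\]
The critical smoothness at the point $x$ is
\[
\sigma(x)=n\Big(\frac1{\mu(x)}-\frac1u\Big)_+.
\]
We call a measurable function $f$ \emph{tempered} if $\int|f(x)|(1+|x|)^{-N}dx<\infty$ for some $N$. An equality between a space of distributions and a space of functions includes the statement that all these functions are tempered and that all these distributions are given by such functions.

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $p\in\Plog$, with $p^+<\infty$ in the $F$-case, and let $q\in\Pll$, $s\in C^{\log}_{loc}$, $M\in\N$ and $1\le u\le\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\inf_{x\in\R^n}\big(s(x)-\sigma(x)\big)>0$ and $s^+<M$.
\item[(b)] $\As=\{f\in L_\p:\|f|\As\|^{**}<\infty\}$, and $\|\cdot|\As\|^{**}$ is an equivalent quasi-norm on $\As$.
\item[(c)] Statement (b) holds with $\|\cdot|\As\|_1^{**}$ in place of $\|\cdot|\As\|^{**}$.
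\item[(d)] $\|f|\As\|_1^{**}\lesssim\|f|\As\|$ for all $f\in\Sn$.
\end{itemize}
In the $F$-case one may also use $\|\cdot|\Fs\|^*$ in (b).
\end{thm}

\begin{rem}
Let $u=1$. Each of \eqref{eq:KVF} and \eqref{eq:KVB} implies $s^->\sigma^+$, so Theorem \ref{thm:main} contains \cite[Theorem 15]{KV}. The following examples show the gain; in both, $M>s^+$.
\begin{itemize}
\item Let $p=q\in\Plog$ have range $[1/2,2]$ and let $s=\sigma+\varepsilon$. Then (a) holds for every $\varepsilon>0$, whereas \eqref{eq:KVF} and \eqref{eq:KVB} fail for all $\varepsilon\le n$.
\item For $p=q=1/2$ the requirement $s^->n+c_{\log}(s)/2$ becomes $s^->n$.
\end{itemize}
Moreover, the a priori assumption $f\in\SSn$ made in \cite[Theorem 15]{KV} is not needed in (b).
\end{rem}

\subsection{Preliminary version of Theorem \ref{thm:main}}\label{sec:prel}

\begin{lem}\label{lem:prel}
Assume \eqref{eq:H} and let $\boldsymbol w\in\W$.

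(i) Suppose that there are $\varepsilon,c>0$ with
\begin{equation}\label{eq:W}
c^{-1}2^{l(\sigma(x)+\varepsilon)}\le\frac{w_{k+l}(x)}{w_k(x)}\le c\,2^{l(M-\varepsilon)}\qquad\text{for all }k,l\in\N_0,\ x\in\R^n.
\end{equation}
Then every $f\in\Aw$ is a tempered function, and $\|f|\Aw\|_1^{**}\lesssim\|f|\Aw\|$.

(ii) Whether or not \eqref{eq:W} holds, every measurable $f$ with $\|f|\Aw\|_1^{**}<\infty$ is tempered, and $\|f|\Aw\|\lesssim\|f|\Aw\|_1^{**}$.
\end{lem}

In \cite{KV} the high frequencies are estimated by a power of a Peetre maximal function, which brings the global parameter $a$ into the hypothesis on $s$. We use $f_j^*$ only at distances of order $2^{-j}$, where the size of $a$ is irrelevant. The passage to larger balls is made separately on finitely many sets on which $\mu$ is almost constant. Localizing to such sets is a familiar method for variable exponents, cf.\ \cite{DHR}.

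\begin{proof}
\emph{Part I. Proof of (i).} Let $\|f|\Aw\|=1$ and $g_j=w_jf_j^*$. Corollary \ref{cor:peetre} gives $\|g_j|X\|\lesssim1$.

\emph{Step 1.} We show that there is $k_0\in\N$, independent of $f$, such that
\begin{equation}\label{eq:key}
\big\|(w_k\av_{M2^{-k},u}f_{k+l})_{k\ge k_0}\big|X\big\|\lesssim2^{-l\varepsilon/2}\qquad\text{for all }l\in\N_0.
\end{equation}
The function $\beta=\max(1/\mu,1/u)$ is bounded and uniformly continuous, and $\sigma=n(\beta-1/u)$. Put $\gamma=\varepsilon/(8n)$. Choose $\delta>0$ such that $|\beta(x)-\beta(y)|\le\gamma$ for $|x-y|<\delta$, and then $k_0$ with $2M2^{-k_0}\le\delta$. The non-empty sets among
\[
E_i=\{x:i\gamma\le\beta(x)<(i+1)\gamma\},\qquad i\in\N_0,
\]
form a finite partition of $\R^n$. It therefore suffices to prove \eqref{eq:key} with the sequence multiplied by $\chi_E$, where $E=E_i$ is one of them.

Let $U$ be the open $\delta$-neighbourhood of $E$. Define $r<\tilde r$ by $1/r=(i+3)\gamma$ and $1/\tilde r=(i+2)\gamma$. On $U$ we have $(i-1)\gamma\le\beta\le(i+2)\gamma$. Hence
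\begin{equation}\label{eq:r}
\tilde r\le\min(\mu(y),u)\quad\text{and}\quad n(1/r-1/u)\le\sigma(y)+\varepsilon/2\qquad\text{for }y\in U.
\end{equation}
Let $x\in E$, $k\ge k_0$ and $t=M2^{-k}$, so that $B(x,2t)\subset U$. Since $\av_{2^{-j},u}f_j\lesssim f_j^*$, Lemma \ref{lem:av} with $\tau=2^{-k-l}$ gives
\[
\av_{t,u}f_{k+l}(x)\lesssim2^{ln(1/r-1/u)}\av_{2t,r}f^*_{k+l}(x).
\]
For $y\in B(x,2t)$, \eqref{eq:r} and \eqref{eq:W} yield
\[
2^{ln(1/r-1/u)}w_k(x)\lesssim2^{l(\sigma(y)+\varepsilon/2)}w_k(y)\lesssim2^{-l\varepsilon/2}w_{k+l}(y).
\]
Together these estimates show that
\begin{equation}\label{eq:pw}
\chi_E\,w_k\av_{M2^{-k},u}f_{k+l}\lesssim2^{-l\varepsilon/2}\chi_E\big(\eta_{k,n+1}*(\chi_Ug_{k+l})^r\big)^{1/r}.
\end{equation}
Put $\tilde p=\max(p,\tilde r)$. Put $\tilde q=q$ in the $B$-case and $\tilde q=\max(q,\tilde r)$ in the $F$-case. These exponents satisfy \eqref{eq:H}, and by \eqref{eq:r} they agree with $p,q$ on $U$. Theorem \ref{thm:conv} applies to $\tilde p/r$ and $\tilde q/r$. By (X1), the $X$-quasi-norm of the right side of \eqref{eq:pw} is therefore at most
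\begin{align*}
2^{-l\varepsilon/2}\big\|\eta_{k,n+1}*(\chi_Ug_{k+l})^r\big|X_{\tilde p/r,\tilde q/r}\big\|^{1/r}
&\lesssim2^{-l\varepsilon/2}\|\chi_Ug_{k+l}|X_{\tilde p,\tilde q}\|\\
&\le2^{-l\varepsilon/2}\|g_j|X_{p,q}\|.
\end{align*}
This proves \eqref{eq:key}.

\emph{Step 2.} From now on let
\[
\tau=M2^{-k_0},\qquad\Phi=\sum_{j\ge0}|f_j|,\qquad T=\av_{\tau,u}\Phi.
\]
By \eqref{eq:W}, $\|w_0f_j\|_p\lesssim2^{-j\varepsilon}$. We also have $\|w_0\av_{\tau,u}f_j\|_p\lesssim2^{-j\varepsilon/2}$. For $j\ge k_0$ this is the entry $k=k_0$ of \eqref{eq:key}, and for $j<k_0$ it follows from $\av_{\tau,u}f_j\lesssim f_j^*$. Minkowski's inequality and (X3) now give
\begin{equation}\label{eq:PhiT}
\|w_0\Phi\|_p+\|w_0T\|_p\lesssim1.
\end{equation}
Fix $0<r_0<\min(1,p^-)$. Lemma \ref{lem:av} implies
\begin{equation}\label{eq:mid}
w_0\av_{t,u}\Phi\lesssim t^{\alpha+n/r_0}\cM_{r_0}(w_0T)\qquad\text{for }t\ge\tau.
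\end{equation}
By \eqref{eq:max}, $\cM_{r_0}(w_0T)$ is finite at some point. Since $u\ge1$, \eqref{eq:mid} at that point shows that $\Phi$ is tempered. By dominated convergence, $f$ is the tempered function $\sum_jf_j$, and $|f|\le\Phi$.

\emph{Step 3.} For $0\le k<k_0$, the estimates \eqref{eq:triv}, \eqref{eq:PhiT}, \eqref{eq:mid} and \eqref{eq:max} give $\|w_kD_kf\|_p\lesssim1$. For $k\ge k_0$ we start from $D_kf\le\sum_jD_kf_j$, which holds almost everywhere. If $j\le k$, we use the standard inequality $|\Delta^M_hf_j|\lesssim(2^j|h|)^Mf_j^*$ for $|h|\le2^{-j}$ \cite[Lemma 22]{KV}. If $j>k$, we use \eqref{eq:triv}. With \eqref{eq:W} we obtain
\[
w_kD_kf\lesssim\sum_{j\ge0}2^{-|j-k|\varepsilon}g_j+\sum_{l\ge1}w_k\av_{M2^{-k},u}f_{k+l}.
\]
Now (i) follows from \eqref{eq:sum}, \eqref{eq:key} and (X3).

\medskip
\emph{Part II. Proof of (ii).} By \eqref{eq:triv} we may take $u=1$. Let $\|f|\Aw\|_1^{**}\le1$.

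\emph{Step 1.} The function $G=|f|+D_0f$ satisfies $\|w_0G\|_p\lesssim1$. Fix $0<r<p^-$ and $N>\max(\alpha+n/r+n,\alpha_2)$. By Lemma \ref{lem:loc},
\[
w_0(x)\int_{B(z,1/2)}|f|\lesssim w_0(x)\|G\|_{L_r(B(z,1/2))}\lesssim(1+|x-z|)^{\alpha+n/r}\cM_r(w_0G)(x).
\]
We multiply by $(1+|x-z|)^{-N}$, integrate in $z$ and use \eqref{eq:max}. This gives
\begin{equation}\label{eq:tail}
\|w_0\,(\eta_{0,N}*|f|)\|_p\lesssim1.
\end{equation}
In particular, $f$ is tempered.

\emph{Step 2.} We use the classical resolution of unity adapted to differences, as in \cite[Section 2.5]{T1} and \cite{KV}. Let $K\in\Sn$ satisfy $\int K(h)e^{ih\cdot\xi}dh=\varphi_0(\xi)$, and put
\[
\Theta(\xi)=\sum_{\nu=1}^M(-1)^{\nu+1}\binom M\nu\varphi_0(\nu\xi),\qquad S_jf=(\Theta(2^{-j}\cdot)\hat f)^\vee.
\]
Then $\Theta=1$ for $|\xi|\le1/M$ and $\Theta=0$ for $|\xi|\ge2$. Moreover,
\[
R_j(x):=|f(x)-S_jf(x)|=\Big|\int2^{jn}K(2^jh)\Delta_h^Mf(x)\,dh\Big|.
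\]
We use $|K(h)|\lesssim(1+|h|)^{-N-n}$ and split the domain into the ball $|h|<2^{-j}$, the shells $2^{-k-1}\le|h|<2^{-k}$ with $0\le k<j$, and the set $|h|\ge1$. On the last set we estimate each term of $\Delta_h^Mf$ separately. The result is
\[
R_j\lesssim\sum_{k=0}^j2^{-(j-k)N}D_kf+2^{-jN}\big(|f|+\eta_{0,N}*|f|\big).
\]
Since $w_j\le2^{(j-k)\alpha_2}w_k$ and $N>\alpha_2$, \eqref{eq:sum} and \eqref{eq:tail} give $\|w_jR_j|X\|\lesssim1$. The functions $h_0=S_0f$ and $h_j=S_jf-S_{j-1}f$ satisfy all assumptions of Corollary \ref{cor:peetre}. As $|h_0|\le|f|+R_0$ and $|h_j|\le R_j+R_{j-1}$, we conclude that $\|f|\Aw\|\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $2^{-k-1}\le t\le2^{-k}$ we have, uniformly in $x$,
\[
2^{(k+1)s(x)}D_{k+1}f(x)\lesssim t^{-s(x)}d^M_{t,u}f(x)\lesssim2^{ks(x)}D_kf(x).
\]
Since $q^->0$, this gives $\|f|\Fs\|^*\approx\|f|\Fs\|^{**}$. Each of (b) and (c) clearly implies (d). Part I shows that (a) implies (b) and (c). Parts II and III show that (d) implies (a).

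\medskip
\emph{Part I. Sufficiency.} Choose $\varepsilon>0$ with $\sigma+\varepsilon\le s\le M-\varepsilon$. The weights $w_j=2^{js(\cdot)}$ satisfy \eqref{eq:W}, so Lemma \ref{lem:prel} gives (c). By \eqref{eq:sum}, statement (b) follows once we show that $\|f|\As\|=1$ implies
\begin{equation}\label{eq:large}
\|2^{-ms(\cdot)}D_{-m}f\|_p\lesssim2^{-m\varepsilon/2}\qquad\text{for }m\in\N.
\end{equation}
Let $\tau,\Phi,T,r_0$ be as in the proof of Lemma \ref{lem:prel}. Now $w_0=1$, so $\|\Phi\|_p+\|T\|_p\lesssim1$. With $t=M2^m$ we have $D_{-m}f\lesssim\Phi+\av_{t,u}\Phi$. The first term satisfies the required bound because $s\ge\varepsilon$.

Lemma \ref{lem:av} gives $T\lesssim\av_{2\tau,r_0}T$. Since $v^{r_0}\le1+\phi_{p(y)}(v)$ for $v\ge0$, it follows that $\sup T\lesssim1$. Covering $B(x,t)$ by $O((t/\tau)^n)$ balls of radius $\tau$, we obtain
\begin{equation}\label{eq:bdd}
\av_{t,u}\Phi\lesssim1\qquad\text{on }\R^n.
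\end{equation}
Choose $r<\tilde r<\min(p_\infty,u)$ with $n/r\le n/\min(p_\infty,u)+\varepsilon/4$. As $s\ge n(1/p-1/u)_++\varepsilon$, there is $R$ such that
\[
p(x)\ge\tilde r\quad\text{and}\quad s(x)\ge n(1/r-1/u)+\varepsilon/2\qquad\text{for }|x|\ge R.
\]
By \eqref{eq:bdd}, the ball $B(0,R)$ contributes $O(2^{-m\varepsilon})$ to \eqref{eq:large}. For $|x|\ge R$, Lemma \ref{lem:av} gives
\[
2^{-ms(x)}\av_{t,u}\Phi(x)\lesssim2^{-m\varepsilon/2}\cM_rT(x).
\]
On this set $p$ agrees with $\tilde p=\max(p,\tilde r)$, and $\|\cM_rT\|_{\tilde p}\lesssim\|T\|_{\tilde p}$ by \eqref{eq:max}. Finally, $\phi_{\tilde p(y)}\le\phi_{p(y)}$ on $[0,1]$, so $\|T\|_{\tilde p}\le\max(\|T\|_p,\sup T)\lesssim1$. This proves \eqref{eq:large}.

\medskip
\emph{Part II. Reduction of the necessity to constant exponents.} Assume (d). Let $\Sigma\subset\R^3$ be the closure of the range of $(s,1/p,1/q)$. This is a compact set. Fix $(\bar s,1/\bar p,1/\bar q)\in\Sigma$ and put $\bar X=X_{\bar p,\bar q}$. Note that $\bar p<\infty$ in the $F$-case.

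Let $\mathcal Z$ be the set of all $g$ with $\hat g\in C_0^\infty(\R^n\setminus\{0\})$. For $g\in\mathcal Z$ and $j\in\Z$ put $\dot g_j=(\varphi(2^{-j}\cdot)\hat g)^\vee$. Only finitely many of these Schwartz functions are non-zero. We claim that
\begin{equation}\label{eq:frozen}
[g]:=\|(2^{k\bar s}D_kg)_{k\in\Z}|\bar X\|\lesssim\|(2^{j\bar s}\dot g_j)_{j\in\Z}|\bar X\|=:\|g|\dot A\|\qquad\text{for all }g\in\mathcal Z.
\end{equation}

Choose points $x_m$ at which $(s,1/p,1/q)$ tends to $(\bar s,1/\bar p,1/\bar q)$. Put $s_m(y)=s(x_m+2^{-m}y)$, and define $p_m$ and $q_m$ in the same way. By uniform continuity, $(s_m,1/p_m,1/q_m)\to(\bar s,1/\bar p,1/\bar q)$ locally uniformly. We test (d) with
\[
f^{(m)}(x)=2^{-m(s(x_m)-n/p(x_m))}g(2^m(x-x_m)).
\]
A change of variables shows that $\|h\|_p=\|2^{-mn/p_m(\cdot)}h(x_m+2^{-m}\cdot)\|_{p_m}$ for every $h$. Hence, for fixed $J\in\N$ and all large $m$, (d) implies
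\begin{equation}\label{eq:resc}
\|(\omega_m2^{ks_m}D_kg)_{|k|\le J}|X_{p_m,q_m}\|\lesssim\|(\omega_m2^{js_m}\dot g_j)_{j\in\Z}|X_{p_m,q_m}\|,
\end{equation}
where
\[
\omega_m(y)=2^{m(s_m(y)-s_m(0))+mn(1/p_m(0)-1/p_m(y))}.
\]
For $|y|\le2^{m/2}$, log-H\"older continuity gives $\omega_m(y)\approx1$, with constants depending only on $n$, $s$ and $p$. For $|y|>2^{m/2}$ we have $\omega_m(y)\le2^{cm}\le|y|^{2c}$.

Fix $R\ge1$. On $B(0,R)$ and for large $m$, we have $\omega_m2^{ks_m}\approx2^{k\bar s}$ for the finitely many indices that occur in \eqref{eq:resc}. The constants do not depend on $g$, $J$ or $R$. Outside $B(0,R)$, rapid decay gives
\[
\omega_m(y)2^{js_m(y)}|\dot g_j(y)|\le C_gR^{-1}(1+|y|)^{-(n+1)/\min(1,p^-)},
\]
and the last factor is bounded in $L_{p_m(\cdot)}$ uniformly in $m$. We let $m\to\infty$ in \eqref{eq:resc} and apply Lemma \ref{lem:lim} on $B(0,R)$. This yields
\[
\|(\chi_{B(0,R)}2^{k\bar s}D_kg)_{|k|\le J}|\bar X\|\le C\|g|\dot A\|+C'_gR^{-1}
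\]
with $C$ independent of $g$, $J$ and $R$. Letting $R\to\infty$ and then $J\to\infty$ proves \eqref{eq:frozen}.

In Part III we deduce from \eqref{eq:frozen} that
\begin{equation}\label{eq:strict}
n(1/\bar\mu-1/u)_+<\bar s<M,
\end{equation}
where $\bar\mu=\bar p$ in the $B$-case and $\bar\mu=\min(\bar p,\bar q)$ in the $F$-case. Both gaps in \eqref{eq:strict} are continuous functions on the compact set $\Sigma$. They are therefore bounded away from zero, which is (a).

\medskip
\emph{Part III. Constant exponents.} We drop the bars, so that $s,p,q$ are now numbers. Much of this part is known, see \cite{CS,Ho1,Ho2}. We give a full proof because we need every limiting case, and for the test class $\mathcal Z$. Below, $\epsilon_j$ and $\epsilon_P$ denote independent random signs.

\emph{Step 1. We show that $0<s<M$.} For $g\in\Sn$ and every $x$,
\begin{align*}
\lim_{t\to\infty}d^M_{t,1}g(x)&=|B(0,1)|\,|g(x)|,\\
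\lim_{t\to0}t^{-M}d^M_{t,1}g(x)&=\int_{|h|<1}|(h\cdot\nabla)^Mg(x)|\,dh\gtrsim|\partial_1^Mg(x)|.
\end{align*}
If $s\le0$, put $L=0$ and let $k\to-\infty$. If $s\ge M$, put $L=M$ and let $k\to\infty$. In both cases $\liminf2^{kL}D_kg\gtrsim|\partial_1^Lg|$ pointwise. By Fatou's lemma, $[g]=\infty$ for $0\ne g\in\mathcal Z$ unless $s=L$ and $q=\infty$. In that remaining case, \eqref{eq:frozen} gives $\|\partial_1^Lg\|_p\lesssim\|g|\dot A\|$.

Take $\theta\in\Sn$ with $\supp\hat\theta\subset B(0,1/2)$ and $|\theta|\ge1$ on $[0,1]^n$, and let
\[
g(x)=\theta(x)\sum_{j=1}^N\epsilon_j2^{-jL}e^{i2^jx_1}.
\]
All functions $2^{kL}|\dot g_k|$ are bounded by one rapidly decreasing function, independent of $N$ and the signs. Since $q=\infty$, we get $\|g|\dot A\|\lesssim1$. On the other hand, $\partial_1^Lg=i^L\theta\sum_j\epsilon_je^{i2^jx_1}+O(1)$ uniformly. Khintchine's inequality with exponent $\min(1,p)$, integrated over $[0,1]^n$, gives signs with $\|\partial_1^Lg\|_p\gtrsim N^{1/2}$ for large $N$. This is a contradiction.

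\emph{Step 2. A lower bound.} For every $0\ne g\in\Sn$ there is $R_g$ such that
\begin{equation}\label{eq:far}
d^M_{t,u}g(x)\ge\tfrac12t^{-n/u}\|g\|_u\qquad\text{if }R_g\le|x|\le t/2.
\end{equation}
To see this, choose $R$ with $\|g\|_{L_u(B(0,R))}\ge\frac34\|g\|_u$. As $|x|\to\infty$, we have $|\Delta^M_{z-x}g(x)|\to M|g(z)|$ uniformly for $|z|<R$. If $R\le|x|\le t/2$, all these increments $h=z-x$ satisfy $|h|<t$. This proves \eqref{eq:far}.

For the next two steps fix $\psi\in\mathcal Z$ such that $\hat\psi\ge0$ is supported in $\{1/2\le|\xi|\le2\}$ and positive on $\{3/5\le|\xi|\le5/3\}$. Then $\psi(0)>0$.

\emph{Step 3. We show that $s>n(1/p-1/u)$.} Suppose not. On the disjoint shells $C_k=\{2^{-k-2}\le|x|<2^{-k-1}\}$, \eqref{eq:far} gives
\[
\|2^{ks}D_kg\|_{L_p(C_k)}\gtrsim2^{k(s-n/p+n/u)}\|g\|_u
\]
for all sufficiently negative $k$, with a constant independent of $g$. Thus $[g]=\infty$ for $0\ne g\in\mathcal Z$, unless we are in the $B$-case with $q=\infty$ and $s=n(1/p-1/u)$. In that case \eqref{eq:frozen} gives $\|g\|_u\lesssim\|g|\dot A\|$. Consider
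\[
g(x)=\sum_{j=1}^N2^{jn/u}\psi(2^j(x-z_j)).
\]
Only the terms with $|j-k|\le1$ contribute to $\dot g_k$, so $\|g|\dot A\|\lesssim1$ uniformly in $N$ and the points $z_j$. If $u<\infty$, moving the $z_j$ far apart gives $\|g\|_u\gtrsim N^{1/u}$. If $u=\infty$, the choice $z_j=0$ gives $g(0)=N\psi(0)$. Either way we reach a contradiction.

\emph{Step 4. In the $F$-case we show that $s>n(1/q-1/u)$.} Suppose not. Then $q<p<\infty$ by Step 3. Following an idea of Christ and Seeger \cite{CS}, we place bumps with density about $1/N$ on each of $N$ scales. Here we put them on pairwise disjoint cubes.

Let $L\in\N$ be large, $N=2^{Ln}$ and $\Omega_0=[0,1)^n$. Suppose that $\Omega_i$ is the union of a family $\mathcal Q_i$ of dyadic cubes $P=z_P+2^{-iL}[0,1)^n$. We obtain $\Omega_{i+1}$ by removing from each $P\in\mathcal Q_i$ the corner cube $P'=z_P+2^{-(i+1)L}[0,1)^n$. All removed cubes are pairwise disjoint, and $|\Omega_i|=(1-1/N)^i\ge1/4$ for $0\le i<N$. Put
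\[
\psi_P(x)=2^{-(i+1)Ls}\psi\big(2^{(i+1)L}(x-z_P)\big)\quad\text{for }P\in\mathcal Q_i,\qquad
g=\sum_{i=0}^{N-1}\sum_{P\in\mathcal Q_i}\epsilon_P\psi_P\in\mathcal Z.
\]
The synthesis estimate of Frazier and Jawerth \cite[Theorem 2.2]{FJ} states that
\[
\Big\|\sum_{j\in\Z,\,\nu\in\Z^n}c_{j,\nu}\psi(2^j\cdot-\nu)\Big|\dot F^s_{p,q}\Big\|\lesssim
\Big\|\Big(\sum_{j,\nu}2^{jsq}|c_{j,\nu}|^q\chi_{2^{-j}(\nu+[0,1)^n)}\Big)^{1/q}\Big\|_p.
\]
Hence $\|g|\dot A\|\lesssim\|(\sum_P\chi_{P'})^{1/q}\|_p\le1$ for all $L$ and all signs.

For fixed $k$ and $x$, the map $h\mapsto D_kh(x)$ is a seminorm. So, when the other signs are fixed, at least one of the two values of $\epsilon_P$ gives $D_kg(x)\ge D_k\psi_P(x)$. Consequently
\[
\mathbb E\,(D_kg(x))^q\ge\tfrac12(D_k\psi_P(x))^q\qquad\text{for every }P.
\]
Fix $l_0\in\N$ with $2^{l_0-2}\ge R_\psi$. Let $0\le i<N$, $l_0\le l\le L$, $k=(i+1)L-l$ and $P\in\mathcal Q_i$. Since $k\ge iL$, the set $P\cap(z_P+C_k)$ has measure comparable to $2^{-kn}=2^{ln}|P|/N$. On this set, \eqref{eq:far} and our assumption on $s$ give
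\[
2^{ks}D_k\psi_P(x)=2^{-ls}(d^M_{2^l,u}\psi)\big(2^{(i+1)L}(x-z_P)\big)\ge\tfrac12\,2^{-l(s+n/u)}\ge\tfrac12\,2^{-ln/q}.
\]
Summing over $P\in\mathcal Q_i$, we find
\[
\mathbb E\int_{\Omega_0}(2^{ks}D_kg)^q\,dx\gtrsim\frac{|\Omega_i|}N\ge\frac1{4N}.
\]
The $N(L-l_0+1)$ pairs $(i,l)$ give different values of $k$. Since $q<p$ and $|\Omega_0|=1$, it follows that
\[
\mathbb E\,[g]^q\ge\sum_k\mathbb E\int_{\Omega_0}(2^{ks}D_kg)^q\,dx\gtrsim L-l_0+1.
\]
For large $L$ this contradicts \eqref{eq:frozen}. Thus \eqref{eq:strict} holds, and Theorem \ref{thm:main} is proved. \qed

\subsection{Ball means of differences for 2-microlocal spaces}\label{sec:2ml}

The two parts of Lemma \ref{lem:prel} together give the following result.

\begin{thm}
Assume \eqref{eq:H}, and let $M\in\N$ and $1\le u\le\infty$. If $\boldsymbol w\in\W$ satisfies \eqref{eq:W}, then
\[
\Aw=\{f\text{ measurable}:\|f|\Aw\|_1^{**}<\infty\}
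\]
with equivalent quasi-norms. In particular, this holds if $n(1/\mu^--1/u)_+<\alpha_1\le\alpha_2<M$.
\end{thm}

\begin{rem}
In contrast to \cite[Theorem 18]{KV}, neither $\alpha$ nor $c_{\log}(1/q)$ enters the hypothesis. Our quasi-norm differs from the one there in that it uses only $k\ge0$ and has the weight $w_0$ in its first term. We do not claim that \eqref{eq:W} is necessary for general weights.
\end{rem}

\subsection{Lemmas}\label{sec:lemmas}

The first lemma is a form of the embedding $\ell_r\hookrightarrow\ell_u$. Estimates of this type are standard for constant exponents, cf.\ \cite{FJ,HN}.

\begin{lem}\label{lem:av}
Let $0<r<\infty$ and $r\le u\le\infty$. Then for all $0<\tau\le t$ and all measurable $g$
\[
\av_{t,u}g\le C(n,r,u)\,(t/\tau)^{n(1/r-1/u)}\av_{2t,r}(\av_{\tau,u}g).
\]
\end{lem}

\begin{proof}
Let $\{z_\nu\}$ be a maximal $\tau/2$-separated subset of $B(x,t)$. The balls $B_\nu=B(z_\nu,\tau/2)$ cover $B(x,t)$, lie in $B(x,2t)$ and have bounded overlap. Also $B_\nu\subset B(y,\tau)$ for every $y\in B_\nu$. Hence
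\[
\|g\|^r_{L_u(B(x,t))}\le\sum_\nu\|g\|^r_{L_u(B_\nu)}\lesssim\tau^{-n}\int_{B(x,2t)}\|g\|^r_{L_u(B(y,\tau))}\,dy.
\]
Inserting the normalizations gives the claim.
\end{proof}

\begin{lem}\label{lem:loc}
Let $0<r<\infty$, let $f$ be measurable and put $G=|f|+d^M_{1,1}f$. Then every ball $Q$ of radius $1/2$ satisfies $\int_Q|f|\le C(n,M,r)\|G\|_{L_r(Q)}$.
\end{lem}

\begin{proof}
Take any $\lambda$ with $\lambda^r>2M^{n+1}|Q|^{-1}\int_QG^r$. The set $Z=\{x\in Q:G(x)>\lambda\}$ has measure at most $|Q|/(2M^{n+1})$. Fix $y\in Q$. For $0\le\nu<M$, the affine map $x\mapsto x+\nu(y-x)/M$ sends $Q$ into $Q$ and has Jacobian at least $M^{-n}$. So the points $x\in Q$ for which none of these $M$ images lies in $Z$ form a subset of $Q\setminus Z$ of measure at least $|Q|/2$. For such $x$ we have $|f(y)|\le2^M\lambda+|\Delta^M_{(y-x)/M}f(x)|$. Therefore
\[
|f(y)|\le2^M\lambda+\frac2{|Q|}\int_{Q\setminus Z}|\Delta^M_{(y-x)/M}f(x)|\,dx.
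\]
For $x\in Q\setminus Z$ we have $\int_Q|\Delta^M_{(y-x)/M}f(x)|\,dy\le M^nd^M_{1,1}f(x)\le M^n\lambda$. Integration over $y\in Q$ thus gives $\int_Q|f|\lesssim\lambda$.
\end{proof}

\begin{lem}\label{lem:lim}
Let $p_m,q_m$ be exponents with $q_m\ge\kappa>0$. Suppose that $1/p_m$ and $1/q_m$ converge locally uniformly to constants $1/\bar p$ and $1/\bar q$. Let $v=(v_k)$ be a finite family of bounded measurable functions with compact support. Then, with $C=2^{1+1/\kappa}$,
\[
C^{-1}\|v|X_{\bar p,\bar q}\|\le\liminf_{m\to\infty}\|v|X_{p_m,q_m}\|\le\limsup_{m\to\infty}\|v|X_{p_m,q_m}\|\le C\|v|X_{\bar p,\bar q}\|.
\]
\end{lem}

\begin{proof}
Let $h$ be bounded with compact support, and put $I_m(\lambda)=\int\phi_{p_m(y)}(|h(y)|/\lambda)\,dy$. If $\bar p<\infty$, then $I_m(\lambda)\to(\|h\|_{\bar p}/\lambda)^{\bar p}$ by dominated convergence. If $\bar p=\infty$, then $I_m(\lambda)$ tends to $0$ for $\lambda>\|h\|_\infty$ and to $\infty$ for $\lambda<\|h\|_\infty$. In both cases $\|h\|_{p_m}\to\|h\|_{\bar p}$. Using (X2) in the $B$-case, we conclude that $\|v|X_{p_m,\bar q}\|\to\|v|X_{\bar p,\bar q}\|$.

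It remains to compare $X_{p_m,\bar q}$ with $X_{p_m,q_m}$. Let $J$ be the number of the $v_k$. For large $m$ we have $(2J)^{|1/q_m-1/\bar q|}\le2$ on their supports. In the $F$-case, the quasi-norms of $\ell_{q_m(y)}$ and $\ell_{\bar q}$ on $\mathbb C^J$ then differ by a factor of at most $2$.

In the $B$-case let $q'$ be one of $q_m,\bar q$ and let $q''$ be the other. Suppose that $\|v|X_{p_m,q'}\|<1$. Put $\lambda_k=\Lambda(v_k)+1/J$, with $\Lambda$ formed from $p_m$ and $q'$. Then $1/J\le\lambda_k\le2$ and $\sum_k\lambda_k\le2$. Hence $\lambda_k^{-1/q''}\le2\lambda_k^{-1/q'}$ on the supports, and (X4) gives $\|v|X_{p_m,q''}\|\le C$.
\end{proof}

\end{document}
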